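\documentclass{amsart}
\usepackage{enumerate,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{trco}{Transference Condition}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathcal E}
\newcommand{\f}{\varphi}
\newcommand{\ca}{c_{\rm abs}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Distributional inequalities in type III algebras]{Distributional inequalities for martingales in type III von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how noncommutative martingale transforms behave near $L_1$ in the absence of a trace. In every type ${\rm III}_1$ factor with separable predual, the weak type $(1,1)$ inequality fails for every notion of weak $L_1$ that satisfies Vitali's convergence theorem. We then find its optimal substitute. For the distribution function relative to a state, martingale transforms and the Stein projection obey a pointwise estimate in which the Calder\'on operator $Cf+C^*f$ is replaced by $C(\sqrt{f\cdot Cf})+C^*f$. Consequently, martingale transforms map $L\log^{1/2}L$ into weak $L_1$, and the weak $L_1$ size of the transform of a state is controlled by the square root of its relative entropy. Both exponents are sharp.
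\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to find the distributional estimates for noncommutative martingales in von Neumann algebras without a trace. Let $\M$ be a von Neumann algebra with separable predual and let $\f$ be a faithful normal positive functional on $\M$. We identify the predual with the Haagerup space $L_1(\M)$ and denote the density of $\f$ by $D$. A {\it filtration} is an increasing sequence $(\M_k)_{k\geq0}$ of von Neumann subalgebras admitting $\f$-preserving conditional expectations $\E_k$. With $\E_{-1}=0$, a {\it martingale transform} is a map of the form
$$Ta=\sum_{k=0}^N\epsilon_k(\E_ka-\E_{k-1}a),\qquad \epsilon_k=\pm1.$$
The $L_p$-theory of these maps was founded by Pisier and Xu \cite{PX}. When $\f$ is a trace, their behaviour near $L_1$ is described by two results.
\begin{enumerate}[\rm (i)]
\item {[Weak type inequality]} Randrianantoanina \cite{R} extended Burkholder's theorem by proving
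$$\|Tx\|_{1,\infty}\leq \ca\|x\|_1.\eqno{\rm (WT)}$$
\item {[Distributional inequality]} Jiao, Sukochev, Wu and Zanin \cite{JSWZ} proved
$$\mu(Tx)\leq \ca S\mu(x).\eqno{\rm (DMT)}$$
Here $\mu$ is the singular value function and $S=C+C^*$ is the Calder\'on operator, with
$$(Cf)(t)=\frac1t\int_0^tf(s)\,ds,\qquad (C^*f)(t)=\int_t^\infty f(s)\frac{ds}{s}.$$
They also obtained distributional Stein, dual Doob and Burkholder--Gundy inequalities.
\end{enumerate}

For $1<p<\infty$, the martingale inequalities hold without a trace \cite{JX,HJX}. The reduction method behind such extensions does not reach (WT) or (DMT). Indeed, Haagerup, Junge and Xu name ``the lack of a reasonable analogue of weak $L_1$'' as a main drawback of type III integration \cite[Introduction]{HJX}.

Our first result shows that the difficulty is not one of finding the right definition. Say that a functional $\|\cdot\|_W:L_1(\M)\to[0,\infty]$ has the {\it Vitali property} if every relatively weakly compact sequence with $\|b_n\|_W\to0$ satisfies $\|b_n\|_1\to0$. The weak $L_1$ quasi-norm of a finite trace has this property, since uniform integrability and convergence in measure imply convergence in norm.

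\begin{thm}\label{failure thm} {\rm [Failure of the weak type inequality]} Let $\M$ be a type ${\rm III}_1$ factor with separable predual. There exist a faithful normal state, a filtration, martingale transforms $T_n$ and positive elements $a_n\in L_1(\M)$ such that $\|a_n\|_1\to0$, while $(T_na_n)_n$ is relatively weakly compact and $\inf_n\|T_na_n\|_1>0$. Hence no functional with the Vitali property satisfies $\|Ta\|_W\leq c\|a\|_1$ for all martingale transforms $T$.
\end{thm}

We next identify the inequality that does hold. For self-adjoint $a\in L_1(\M)$, set
$$n_a(\lambda)=\f\big(\supp(a-\lambda D)_+\big)+\f\big(\supp(-a-\lambda D)_+\big),$$
$$\mu_\f(t,a)=\inf\{\lambda>0:n_a(\lambda)\leq t\}.$$
This choice is forced if one wants a law that computes $L_1$-norms and is compatible with adding constants. Namely, $n_a(\lambda)=\nu\{|u|>\lambda\}$, where $\nu$ is the unique positive measure on $\mathbb R$ with $\int|u-c|\,d\nu(u)=\|a-cD\|_1$ for all real $c$. For pairs of density matrices, this law is the layer cake distribution of Liu, Hirche and Cheng \cite{LHC}, which grew out of the work of Frenkel \cite{Fr} and of Hirche and Tomamichel \cite{HT}. The associated divergences on general von Neumann algebras are studied in \cite{CFLS,HMT}. In Subsection \ref{distribution subsection} we extend $\mu_\f$ to all of $L_1(\M)$ and to matrices over $L_1(\M)$. If $\f$ is a trace, then $\mu_\f$ is the usual singular value function.

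The role of the Calder\'on operator is taken over by the nonlinear operator
$$Qf=C\big(\sqrt{f\cdot Cf}\,\big)+C^*f,$$
defined on decreasing functions $f\geq0$.

\begin{thm}\label{mt thm} {\rm [Distributional martingale transform estimate]} For every martingale transform $T$ and every $a\in L_1(\M)$,
$$\mu_\f(Ta)\leq \ca Q\mu_\f(a)\qquad\text{and}\qquad \mu_\f(Ta)\prec\prec \ca S\mu_\f(a).$$
\end{thm}

\begin{thm}\label{stein thm} {\rm [Distributional Stein inequality]} For all $a_0,\dots,a_N\in L_1(\M)$,
$$\mu_\f\Big(\sum_{k=0}^N\E_ka_k\otimes e_{k0}\Big)\leq \ca Q\mu_\f\Big(\sum_{k=0}^Na_k\otimes e_{k0}\Big).$$
\end{thm}

\begin{thm}\label{optimal thm} {\rm [Optimality]} Let $f>0$ be an integrable function on $(0,1)$, extended by zero, such that $s^{2/3}f(s)$ is decreasing. For $0<t\leq10^{-3}$,
$$\sup\mu_\f(t,Ta)\approx (Qf)(t),$$
where both sides may be infinite. The supremum is over all finite-dimensional $\M$, faithful states $\f$, martingale transforms $T$, and $a\in L_1(\M)$ with $\mu_\f(a)\leq f$.
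\end{thm}

The other two inequalities of \cite{JSWZ} are submajorizations, and they remain true in their original form.

\begin{thm}\label{rest thm} {\rm [Distributional dual Doob and Burkholder--Gundy inequalities]}
\begin{enumerate}[\rm (i)]
\item For positive $a_0,\dots,a_N\in L_1(\M)$,
$$\mu_\f\Big(\sum_k\E_ka_k\Big)\prec\prec \ca\Big(C^*\mu_\f^{\frac12}\Big(\sum_ka_k\Big)\Big)^2.$$
\item Let $a=\E_Na\in L_1(\M)$ have martingale differences $d_0,\dots,d_N$, and let $g=\mu_\f(\sum_kd_k\otimes e_{k0})+\mu_\f(\sum_kd_k\otimes e_{0k})$. Then
$$g^2\prec\prec \ca(C^*\mu_\f(a))^2\qquad\text{and}\qquad\mu_\f^2(a)\prec\prec \ca(C^*g)^2.$$
\end{enumerate}
\end{thm}

As applications, we obtain two replacements for (WT). If $\f$ and $\psi$ are states and $\Ent$ is Araki's relative entropy, then
$$\sup_{t>0}t\mu_\f(t,Ta)\lesssim\|a\|_{L\log^{1/2}L},\qquad \sup_{t>0}t\mu_\f(t,T\psi)\lesssim\big(1+\Ent(\psi\|\f)\big)^{\frac12}.$$
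Neither exponent $\frac12$ can be lowered. Our optimality results concern martingale transforms; we make no such claim for Theorem \ref{stein thm}.

The upper estimates come from a transference theorem, which passes from the continuous core of $\M$ to $\M$ itself. Its input is the tracial theory of \cite{JSWZ}. In the core, the singular value function of $(1+D)^{-1/2}a(1+D)^{-1/2}$ is equivalent to $C\mu_\f(a)$, which is enough for submajorizations. To recover $\mu_\f(a)$ itself, one has to weight the trace by $D(1+D)^{-1}$. This weight does not commute with the operator, and the Cauchy--Schwarz inequality then produces the geometric mean in $Q$. A family of finite-dimensional filtrations shows that this step loses nothing.

Section \ref{prelim section} collects the background. Section \ref{core section} expresses $\mu_\f$ through the core, and Section \ref{transference section} contains the transference theorem. Theorems \ref{mt thm}, \ref{stein thm} and \ref{rest thm} are proved in Section \ref{main section}, and Theorems \ref{failure thm} and \ref{optimal thm} in Section \ref{optimal section}. The endpoint estimates are derived in Section \ref{application section}.

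\section{Preliminaries}\label{prelim section}

The symbol $\ca$ denotes an absolute constant, not necessarily the same at each occurrence. The notation $A\lesssim B$ means $A\leq\ca B$, and $A\approx B$ means $A\lesssim B\lesssim A$.

\subsection{Singular value functions and the Calder\'on operator}
Let $(\R,\tau)$ be a semifinite von Neumann algebra and let $L_0(\R)$ be its algebra of $\tau$-measurable operators. For $x\in L_0(\R)$, put
$$\mu(t,x)=\inf\{\lambda>0:\tau(\chi_{(\lambda,\infty)}(|x|))\leq t\}.$$
We use the standard properties of $\mu$ from \cite{FK}. In particular, $\mu(s+t,x+y)\leq\mu(s,x)+\mu(t,y)$, and $x\mapsto\int_0^t\mu(x)$ is subadditive. The space $\Lambda_{\log}(\R)$ consists of those $x$ with $\int_0^\infty\mu(s,x)(1+s)^{-1}ds<\infty$. For decreasing $f,g\geq0$, we write $f\prec\prec g$ if $Cf\leq Cg$.

On nonnegative functions, $CC^*=C^*C=S$ by Fubini's theorem, and $\int_0^t(Cf)^2\leq4\int_0^tf^2$ by Hardy's inequality. The functions $tCf(t)$ and $tSf(t)$ are increasing. If $f$ is decreasing, then $f\leq Cf$, and hence
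\begin{equation}\label{q eq}
Sf\leq Qf,\qquad (Qf)(t/15)\leq30\,(Qf)(t).
\end{equation}
The operator $Q$ is monotone, positively homogeneous and commutes with dilations.

\subsection{The tracial inequalities}
We need the following finite versions of \cite[Theorems 1.1--1.4]{JSWZ}. In (iii), the cited theorem is applied to $\widehat\E_Nx$, for which $S\mu(\widehat\E_Nx)\leq S\mu(x)$.

\begin{thm}\label{tracial thm} Let $\widehat\E_0,\dots,\widehat\E_N$ be the $\tau$-preserving conditional expectations onto an increasing family of von Neumann subalgebras of $\R$, and let $\widehat\E_{-1}=0$.
\begin{enumerate}[\rm (i)]
\item If $x_k\in\Lambda_{\log}(\R)$, then $\mu^{1/2}(\sum_k|\widehat\E_kx_k|^2)\lesssim S\mu^{1/2}(\sum_k|x_k|^2)$.
\item If $0\leq x_k\in(L_1+L_\infty)(\R)$ and $x_k^{1/2}\in\Lambda_{\log}(\R)$, then
$$\mu\Big(\sum_k\widehat\E_kx_k\Big)\prec\prec\ca\Big(C^*\mu^{\frac12}\Big(\sum_kx_k\Big)\Big)^2.$$
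\item If $x\in\Lambda_{\log}(\R)$ and $\epsilon_k=\pm1$, then $\mu(\sum_k\epsilon_k(\widehat\E_kx-\widehat\E_{k-1}x))\lesssim S\mu(x)$.
\item Let $x=\widehat\E_Nx\in(\Lambda_{\log}\cap(L_2+L_\infty))(\R)$ have martingale differences $x_k$, and let $g=\mu^{1/2}(\sum_kx_k^*x_k+x_kx_k^*)$. Then $g^2\prec\prec\ca(C^*\mu(x))^2$ and $\mu^2(x)\prec\prec\ca(C^*g)^2$.
\end{enumerate}
\end{thm}

\subsection{Haagerup spaces and conditional expectations}
From now on, $\R=\M\rtimes_{\sigma^\f}\mathbb R$ is the continuous core, $\tau$ is its canonical trace and $\theta$ is the dual action. Recall that
$$L_1(\M)=\{a\in L_0(\R):\theta_s(a)=e^{-s}a\text{ for all }s\in\mathbb R\}$$
and that $a\in L_1(\M)$ corresponds to the functional $x\mapsto\tr(ax)$. We use the following standard facts; see \cite{Terp} and \cite[Section 1]{JX}.
\begin{enumerate}[\rm (a)]
\item If $a=a^*\in L_1(\M)$, then $a_\pm\in L_1(\M)$, $\supp a_\pm\in\M$, and
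\begin{equation}\label{haagerup eq}
\tau(\chi_{(\alpha,\infty)}(a))=\alpha^{-1}\tr(a_+),\qquad\alpha>0.
\end{equation}
\item If $0\leq a\in L_1(\M)$ and $0\leq y\in\R$, then $\tau(y^{1/2}ay^{1/2})=\tr(a\int_{\mathbb R}\theta_s(y)\,ds)$, provided that the integral is a bounded operator.
\item If $0\leq G_i\in L_1(\M)$ and $G=G_1+\dots+G_m$ has support $1$, then $G_i^{1/2}=v_iG^{1/2}$ for some $v_i\in\M$ with $\sum_iv_i^*v_i=1$.
\item The subspace $D^{1/2}\M D^{1/2}$ is dense in $L_1(\M)$.
\end{enumerate}
Matrix algebras over $\M$ always carry the functional $\f\otimes\Tr$, where $\Tr$ is the non-normalised trace. Their cores are the matrix algebras over $\R$, and the density of $\f\otimes\Tr$ is $D\otimes1$.

A $\f$-preserving conditional expectation $\E$ onto $\N\subset\M$ acts on $L_1(\M)$ by $\psi\mapsto\psi\circ\E$. This action satisfies $\E(D^{1/2}xD^{1/2})=D^{1/2}\E(x)D^{1/2}$. Moreover, $\E$ extends to the $\tau$-preserving conditional expectation $\widehat\E$ of $\R$ onto $\N\rtimes_{\sigma^\f}\mathbb R$, an algebra that contains all bounded functions of $D$; see \cite[Section 2]{JX} and \cite{HJX}.

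\begin{lem}\label{compatibility lemma} Let $a\in L_1(\M)$ and let $u,v\geq0$ be bounded Borel functions such that $y=u(D)av(D)$ lies in $(L_1+L_\infty)(\R)$. Then $\widehat\E(y)=u(D)\E(a)v(D)$.
\end{lem}
\begin{proof} Let $p_n=\chi_{[1/n,n]}(D)$. Since $\int\theta_s(p_n)\,ds=2\log n$, fact (b) shows that $a\mapsto p_nap_n$ is bounded from $L_1(\M)$ to $L_1(\R,\tau)$. The identity $\widehat\E(p_nap_n)=p_n\E(a)p_n$ holds on $D^{1/2}\M D^{1/2}$ by the bimodule property. By density, it holds on $L_1(\M)$. Thus $p_n\widehat\E(y)p_n=p_nu(D)\E(a)v(D)p_n$ for every $n$, and $p_n\uparrow1$.
\end{proof}

\subsection{Distribution functions relative to a state}\label{distribution subsection}
For $a=a^*\in L_1(\M)$ and $\lambda\geq0$, let $p_\lambda=\supp(a-\lambda D)_+$ and
$$h_a^+(\lambda)=\tr(a-\lambda D)_+=\max_{z\in\M,\ 0\leq z\leq1}\tr((a-\lambda D)z),\qquad n_a^+(\lambda)=\f(p_\lambda).$$
The projection $p_\lambda$ is the smallest maximiser. Hence $h_a^+$ is convex and has $-n_a^+(\lambda)$ as a subgradient at $\lambda$, so $n_a^+$ is decreasing. It is also right-continuous, because every weak$^*$ cluster point of $p_{\lambda'}$ as $\lambda'\downarrow\lambda$ is a maximiser at $\lambda$. Since $\f(p_\lambda)\leq\|a\|_1/\lambda$ and $\f$ is faithful, $p_\lambda\to0$ strongly as $\lambda\to\infty$. Therefore $h_a^+(\lambda)\to0$ and $h_a^+(\lambda)=\int_\lambda^\infty n_a^+$.

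For arbitrary $a\in L_1(\M)$, let $\widetilde a=a\otimes e_{01}+a^*\otimes e_{10}$ and define
$$h_a=h^+_{\widetilde a},\qquad n_a=n^+_{\widetilde a},\qquad\mu_\f(t,a)=\inf\{\lambda>0:n_a(\lambda)\leq t\}.$$
We keep the notation $\mu_\f$ for matrices over $L_1(\M)$. If $a=a^*$, then a scalar unitary matrix conjugates $\widetilde a$ to $a\oplus(-a)$. Thus $h_a=h_a^++h_{-a}^+$ and $n_a=n_a^++n_{-a}^+$, in agreement with the Introduction. In general, a scalar unitary matrix conjugates $\widetilde a$ to $-\widetilde a$, so $n_a\leq\f(1)$ and $\mu_\f(2t,\widetilde a)=\mu_\f(t,a)$. We have
\begin{equation}\label{h eq}
h_a(\lambda)=\int_\lambda^\infty n_a(u)\,du=\int_0^\infty(\mu_\f(s,a)-\lambda)_+\,ds,\qquad h_a(0)=\|a\|_1.
\end{equation}
The variational formula gives
\begin{equation}\label{h triangle}
h_{a+b}(\lambda+\lambda')\leq h_a(\lambda)+h_b(\lambda').
\end{equation}
It follows that $\int_0^t\mu_\f(a)=\inf_{\lambda\geq0}(\lambda t+h_a(\lambda))$ is subadditive in $a$ and increasing on positive elements.

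\section{Distribution functions and the continuous core}\label{core section}

In this section we read off $n_a$ from a single $\tau$-measurable operator. Set
$$Ja=(1+D)^{-\frac12}a(1+D)^{-\frac12},\qquad w=D(1+D)^{-1}.$$
The next proposition is a version, in the core, of the layer cake trace formulas proved for matrices in \cite{CL,LHC}; see \cite{CFLS} for related semifinite identities. Our proof uses the Birman--Schwinger principle and convexity.

\begin{prop}\label{core prop} Let $a\in L_1(\M)$ and $\lambda>0$.
\begin{enumerate}[\rm (i)]
\item We have $\tau(\chi_{(\lambda,\infty)}(|Ja|))=h_a(\lambda)/\lambda$. Consequently,
$$\tfrac12C\mu_\f(a)\leq\mu(Ja)\leq C\mu_\f(a),\qquad\mu(s,Ja)\leq\|a\|_1/s.$$
\item If $a=a^*$, then
$$\tau\big(w\chi_{(\lambda,\infty)}(|Ja|)\big)=\int_\lambda^\infty n_a(u)\frac{du}u.$$
\end{enumerate}
\end{prop}

We begin with a lemma.

\begin{lem}\label{bs lemma} If $a=a^*\in L_1(\M)$ and $\alpha,\beta>0$, then
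$$\tau\Big(\chi_{(0,\infty)}\big(Ja-\alpha(1-w)-\beta w\big)\Big)=\frac{h_a^+(\beta)}\alpha.$$
\end{lem}
\begin{proof} If $y\leq z$ in $L_0(\R)$ and $z\geq0$, then $\supp y_+\wedge(1-\supp z)=0$, so $\tau(\supp y_+)\leq\tau(\supp z)$. Applying this to $gyg^*\leq gy_+g^*$, we get $\tau(\supp(gyg^*)_+)\leq\tau(\supp y_+)$ for all $g\in L_0(\R)$. Equality holds if $g$ is invertible in $L_0(\R)$. Take $g=(1+D)^{-1/2}$ and $y=a-\beta D-\alpha$, and use \eqref{haagerup eq}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core prop}] The identity in (i) is Lemma \ref{bs lemma} for $\widetilde a$ with $\alpha=\beta=\lambda$. Let $f=\mu_\f(a)$. By \eqref{h eq},
\begin{equation}\label{level eq}
h_a(\lambda)\leq\int_0^tf=\lambda t\qquad\text{if }\lambda=(Cf)(t),
\end{equation}
whereas $h_a(\lambda)\geq\int_0^tf-\lambda t>\lambda t$ if $\lambda<\frac12(Cf)(t)$. This proves (i).

For (ii), it suffices to prove that
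\begin{equation}\label{one sided eq}
\tau\big(w\chi_{(\lambda,\infty)}(Ja)\big)=\int_\lambda^\infty n_a^+(u)\frac{du}u,\qquad\lambda>0.
\end{equation}
Suppose first that $a\in D^{1/2}\M D^{1/2}$. Then $Ja$ is bounded, and $h_a^+$ is Lipschitz and vanishes for large arguments. Put $y_\beta=Ja-\lambda(1-w)-\beta w$ and $F(\beta)=\tau((y_\beta)_+)$. By Lemma \ref{bs lemma},
$$F(\beta)=\int_0^\infty\tau(\chi_{(u,\infty)}(y_\beta))\,du=\int_0^\infty\frac{h_a^+(\beta+u)}{\lambda+u}\,du.$$
Thus $F$ is differentiable, and $-F'(\lambda)$ is the right hand side of \eqref{one sided eq}. On the other hand, the projection $p=\chi_{(\lambda,\infty)}(Ja)$ is $\tau$-finite and
$$F(\beta)\geq\tau(py_\beta p)=F(\lambda)-(\beta-\lambda)\tau(wp),\qquad\beta>0.$$
Hence $-F'(\lambda)=\tau(wp)$, as required.

In general, choose self-adjoint $a_j\in D^{1/2}\M D^{1/2}$ with $\|a_j-a\|_1\to0$. Then $h_{a_j}^+\to h_a^+$ uniformly, and $Ja_j\to Ja$ in measure by (i). Let $g\in C_c^\infty(0,\infty)$. By the continuity of the functional calculus in the measure topology \cite{Ti}, $g(Ja_j)\to g(Ja)$ in measure. These operators have uniformly bounded norms and, by (i), supports of uniformly bounded trace. So they converge in $L_1(\R,\tau)$. Integrating by parts, we obtain
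$$\tau(wg(Ja))=\lim_j\int_0^\infty\Big(\frac{g(u)}u\Big)'h_{a_j}^+(u)\,du=\int_0^\infty g(u)n_a^+(u)\frac{du}u.$$
Since $g$ is arbitrary, \eqref{one sided eq} follows.
\end{proof}

\section{Transference of distributional estimates}\label{transference section}

The theorem of this section does not involve martingales. It applies to every map satisfying the following assumption.

\begin{trco} The map $T:L_1(\M)\to L_1(\M)$ is linear, and there is a linear map $\widehat T:\Lambda_{\log}(\R)\to L_0(\R)$ with $\mu(\widehat Tx)\leq S\mu(x)$ for all $x$, such that
$$\widehat T\big(u(D)av(D)\big)=u(D)T(a)v(D)$$
whenever $a\in L_1(\M)$, $u,v\geq0$ are bounded Borel functions and $u(D)av(D)\in\Lambda_{\log}(\R)$.
\end{trco}

\begin{thm}\label{transference thm} If $T$ satisfies the Transference Condition, then
$$\mu_\f(Ta)\leq\ca Q\mu_\f(a)\qquad\text{and}\qquad\mu_\f(Ta)\prec\prec2S\mu_\f(a),\qquad a\in L_1(\M).$$
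\end{thm}

The proof requires four lemmas. The first two compare $\mu_\f(a)$, in both directions, with the singular value function of $(Ja)w^{1/2}$.

\begin{lem}\label{output lemma} Let $b=b^*\in L_1(\M)$ and $y=(Jb)w^{1/2}$. For $t>0$,
$$\mu_\f(3t,b)\leq2\Big(\mu^2(t,y)+\frac1t\int_t^\infty\mu^2(s,y)\,ds\Big)^{\frac12}.$$
\end{lem}
\begin{proof} Let $2\lambda$ exceed the right hand side. Put $p=\chi_{(\lambda,\infty)}(|Jb|)$ and $q=\chi_{[0,\mu(t,y)]}(|y|)$. Then $\tau(1-q)\leq t$ and
$$\|yq\|_2^2\leq\int_0^\infty\min\{\mu(s,y),\mu(t,y)\}^2ds\leq\lambda^2t.$$
By the functional calculus, $p=z\cdot Jb$ for some $z\in\R$ with $\|z\|_\infty\leq1/\lambda$. Hence $pw^{1/2}=zy$ and
$$\tau(wp)=\|pw^{\frac12}(1-q)\|_2^2+\|zyq\|_2^2\leq2t.$$
By Proposition \ref{core prop} (ii), $n_b(2\lambda)\log2\leq\tau(wp)$. Therefore $n_b(2\lambda)\leq3t$.
\end{proof}

\begin{lem}\label{input lemma} Let $a=a^*\in L_1(\M)$ and $f=\mu_\f(a)$. For $t>0$,
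$$\int_0^t\mu\big((Ja)w^{\frac12}\big)\leq8\int_0^t\sqrt{f\cdot Cf}.$$
\end{lem}
\begin{proof} We may assume $a\neq0$. For $i\geq0$, let
$$\lambda_i=2^i(Cf)(t),\qquad p_i=\chi_{(\lambda_i,2\lambda_i]}(|Ja|),\qquad s_i=n_a(\lambda_i)\leq t.$$
By Proposition \ref{core prop} and \eqref{h eq},
$$\tau(p_i)\leq\frac{h_a(\lambda_i)}{\lambda_i}\leq\frac1{\lambda_i}\int_0^{s_i}f,\qquad\tau(wp_i)=\int_{\lambda_i}^{2\lambda_i}n_a(u)\frac{du}u\leq s_i.$$
Since $Cf$ is decreasing, the Cauchy--Schwarz inequality gives
$$\|(Ja)p_iw^{\frac12}\|_1\leq2\lambda_i\tau(p_i)^{\frac12}\tau(wp_i)^{\frac12}\leq2\Big(\lambda_is_i\int_0^{s_i}f\Big)^{\frac12}\leq2\sqrt{\lambda_i}\int_0^{s_i}\sqrt{Cf}.$$
Now $s<s_i$ if and only if $\lambda_i<f(s)$, and $\sum_{\lambda_i<f(s)}\sqrt{\lambda_i}\leq\frac72\sqrt{f(s)}$. Thus
$$\sum_{i\geq0}\|(Ja)p_iw^{\frac12}\|_1\leq7\int_0^t\sqrt{f\cdot Cf}.$$
The remaining part $(Ja)\chi_{[0,\lambda_0]}(|Ja|)w^{1/2}$ has uniform norm at most $\lambda_0$. It contributes at most $\lambda_0t=\int_0^tf\leq\int_0^t\sqrt{f\cdot Cf}$.
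\end{proof}

The usual triangle inequality for singular values rests on the subadditivity of a trace on joins of projections, which fails for $\f$. The following substitute is sufficient for us.

\begin{lem}\label{triangle lemma} For self-adjoint $b,c\in L_1(\M)$ and $t>0$,
$$\mu_\f(5t,b+c)\leq3\max\{\mu_\f(t,b),\mu(t,Jc)\}.$$
\end{lem}
\begin{proof} Let $\lambda$ exceed the maximum, so that $n_b(\lambda)\leq t$ and $h_c(\lambda)\leq\lambda t$. By \eqref{h eq} and \eqref{h triangle},
\begin{align*}
\lambda n_{b+c}(3\lambda)&\leq h_{b+c}(2\lambda)-h_{b+c}(3\lambda)\\
&\leq h_b(\lambda)-h_b(4\lambda)+2h_c(\lambda)\leq3\lambda n_b(\lambda)+2h_c(\lambda)\leq5\lambda t.\qedhere
\end{align*}
\end{proof}

The last lemma replaces truncation by spectral projections. Its factorisation step is in the spirit of the smoothing lemma of Datta and Renner \cite{DR}.

\begin{lem}\label{decomposition lemma} Let $0\neq a=a^*\in L_1(\M)$, $f=\mu_\f(a)$, $t>0$ and $\lambda=(Cf)(t)$. There are self-adjoint $a_1,a_2\in L_1(\M)$ such that $a=a_1+a_2$, $\|a_1\|_1\leq\lambda t$, and
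$$\int_0^t\mu(Ja_2)\leq4\lambda t,\qquad\mu(s,Ja_2)\leq4(Cf)(s)\quad\text{for }s\geq t.$$
\end{lem}
\begin{proof} Let $B=(a-\lambda D)_++(-a-\lambda D)_+$ and $G=\lambda D+B$. Then $-G\leq a\leq G$, and $\tr B=h_a(\lambda)\leq\lambda t$ by \eqref{level eq}. Fact (c), applied to $G=\frac12(G+a)+\frac12(G-a)$, yields a self-adjoint contraction $z\in\M$ with $a=G^{1/2}zG^{1/2}$. Apply the same fact to $G=\lambda D+B$, and set $X=v_1^*(\lambda D)^{1/2}$ and $Y=v_2^*B^{1/2}$. Then
\begin{equation}\label{xy eq}
G^{\frac12}=X+Y,\qquad X^*X\leq\lambda D,\qquad Y^*Y\leq B.
\end{equation}
Put $a_1=Y^*zY$ and $a_2=X^*zX+X^*zY+Y^*zX$. Then $a=a_1+a_2$ and $\|a_1\|_1\leq\tr B\leq\lambda t$.

For every $\kappa>0$, we have $\pm a_2\leq(1+\kappa)\lambda D+\kappa^{-1}B$, and so $h_{a_2}((1+\kappa)\lambda)\leq2\lambda t/\kappa$. Hence $h_{a_2}(u)/u\leq4\lambda^2t/u^2$ for $u\geq2\lambda$. By Proposition \ref{core prop} (i), $\mu(s,Ja_2)\leq2\lambda\sqrt{t/s}$ for $s\leq t$, which gives the first estimate. For $s\geq t$,
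$$\mu(s,Ja_2)\leq\mu(s/2,Ja)+\mu(s/2,Ja_1)\leq2(Cf)(s)+2\lambda t/s\leq4(Cf)(s).$$
This is the second estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transference thm}] Let $a\neq0$ and $f=\mu_\f(a)$. The submajorization is trivial unless $Cf$ is integrable near $0$. In that case $Ja\in\Lambda_{\log}(\R)$ and $JTa=\widehat TJa$. Proposition \ref{core prop} (i) then gives
$$C\mu_\f(Ta)\leq2\mu(\widehat TJa)\leq2S\mu(Ja)\leq2SCf=2CSf.$$

We turn to the pointwise estimate. On $2\times2$ matrices, define
$$\widetilde T(b)=T(b_{01})\otimes e_{01}+T(b_{10}^*)^*\otimes e_{10},$$
and extend $\widehat T$ by the same formula. Then $\frac14\widetilde T$ satisfies the Transference Condition, $\widetilde T$ preserves adjoints, and $\widetilde T\widetilde a=\widetilde{Ta}$. Since $Q$ commutes with dilations, we may assume that $a=a^*$ and that $T$ preserves adjoints.

Fix $t>0$ with $(Qf)(t)<\infty$, and let $\lambda,a_1,a_2$ be as in Lemma \ref{decomposition lemma}. Then $Ja_2\in\Lambda_{\log}(\R)$ and
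\begin{equation}\label{a2 eq}
\mu(t,JTa_2)\leq(S\mu(Ja_2))(t)\leq4(Cf)(t)+4(C^*Cf)(t)\leq8(Sf)(t).
\end{equation}
Next, let $x=(Ja_1)w^{1/2}=(Ja)w^{1/2}-(Ja_2)w^{1/2}$ and $\rho=12\,C(\sqrt{f\cdot Cf})(t)$. Note that $12\lambda\leq\rho$. By Lemmas \ref{input lemma} and \ref{decomposition lemma},
$$\int_0^t\mu(x)\leq\rho t,\qquad\mu(s,x)\leq\frac{\|a_1\|_1}s\leq\frac{\rho t}s.$$
Thus $x\in\Lambda_{\log}(\R)$, and $y=(JTa_1)w^{1/2}=\widehat Tx$ satisfies
$$\mu(s,y)\leq(S\mu(x))(s)\leq\frac{\rho t}s\Big(2+\log\frac st\Big),\qquad s\geq t.$$
Since $\int_1^\infty u^{-2}(2+\log u)^2du=10$, Lemma \ref{output lemma} yields $\mu_\f(3t,Ta_1)\leq2\sqrt{14}\rho\leq8\rho$. Combining this with \eqref{a2 eq} by means of Lemma \ref{triangle lemma}, we obtain
$$\mu_\f(15t,Ta)\leq24\max\{\rho,(Sf)(t)\}\leq288\,(Qf)(t).$$
The assertion now follows from \eqref{q eq}.
\end{proof}

\section{Proof of the distributional inequalities}\label{main section}

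Let $\widehat\E_k$ denote the extension of $\E_k$ to the core.

\begin{proof}[Proof of Theorem \ref{mt thm}] Put $\widehat T=\sum_k\epsilon_k(\widehat\E_k-\widehat\E_{k-1})$. By Theorem \ref{tracial thm} (iii) and Lemma \ref{compatibility lemma}, $\ca^{-1}T$ satisfies the Transference Condition. Apply Theorem \ref{transference thm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stein thm}] On $(N+1)\times(N+1)$ matrices, put
$$T(b)=\sum_k\E_k(b_{k0})\otimes e_{k0},\qquad\widehat T(x)=\sum_k\widehat\E_k(x_{k0})\otimes e_{k0}.$$
Since $\mu^{1/2}(\sum_k|x_{k0}|^2)\leq\mu(x)$, Theorem \ref{tracial thm} (i) gives $\mu(\widehat Tx)\lesssim S\mu(x)$. By Lemma \ref{compatibility lemma}, $\ca^{-1}T$ satisfies the Transference Condition. Apply Theorem \ref{transference thm} to $\sum_ka_k\otimes e_{k0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rest thm}] (i) Let $a=\sum_ka_k\neq0$ and $f=\mu_\f(a)$. Fix $t>0$, and put $\lambda=(Cf)(t)$, $B=(a-\lambda D)_+$ and $G=\lambda D+B\geq a$. Then $\tr B\leq\lambda t$. By fact (c), $a_k=G^{1/2}z_kG^{1/2}$ with $z_k\geq0$ and $\sum_kz_k\leq1$. With $X,Y$ as in \eqref{xy eq}, set $b_k=X^*z_kX$, $c_k=Y^*z_kY$ and $b=\sum_kb_k$. Then
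$$a_k\leq2b_k+2c_k,\qquad\sum_kc_k\leq B,\qquad b\leq\lambda D,\qquad b\leq2a+2B.$$
Hence $\mu(Jb)\leq\lambda$, and $\mu(s,Jb)\leq8(Cf)(s)$ for $s\geq t$. Proposition \ref{core prop} (i), Lemma \ref{compatibility lemma} and Theorem \ref{tracial thm} (ii) give
\begin{align*}
\int_0^t\mu_\f\Big(\sum_k\E_ka_k\Big)&\leq2\lambda t+4\int_0^t\mu\Big(\sum_k\widehat\E_kJb_k\Big)\\
&\lesssim\lambda t+\int_0^t\big(C^*\mu^{\frac12}(Jb)\big)^2\lesssim\lambda t+t\big(C^*\sqrt{Cf}\,\big)^2(t).
\end{align*}
For $s\in[2^jt,2^{j+1}t]$ and $j\geq0$, we have
$$\sqrt{(Cf)(s)}\leq2^{-\frac j2}\Big(\sqrt\lambda+\sum_{i=0}^j2^{\frac i2}\sqrt{f(2^it)}\Big).$$
Summing over $j$, we get $(C^*\sqrt{Cf})(t)\lesssim\sqrt\lambda+(C^*\sqrt f)(t)$. Finally, $C^*\sqrt f$ is decreasing and $(C^*\sqrt f)(s)\geq\sqrt{f(2s)}\log2$. So both $\lambda t=\int_0^tf$ and $t(C^*\sqrt f)^2(t)$ are at most $\ca\int_0^t(C^*\sqrt f)^2$.

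(ii) Let $f=\mu_\f(a)$, $x=Ja$ and $x_k=Jd_k$. In each inequality we may assume that the right hand side is integrable near $0$. Then $f$, respectively $g$, is square integrable near $0$. By Proposition \ref{core prop} (i) and Hardy's inequality, $x=\sum_kx_k$ lies in $(\Lambda_{\log}\cap(L_2+L_\infty))(\R)$ in either case. By Lemma \ref{compatibility lemma}, the $x_k$ are its martingale differences. Proposition \ref{core prop} (i) also gives
$$\mu(x)\approx Cf,\qquad\mu^{\frac12}\Big(\sum_kx_k^*x_k+x_kx_k^*\Big)\approx Cg.$$
Thus Theorem \ref{tracial thm} (iv) and Hardy's inequality yield
$$\int_0^tg^2\leq\int_0^t(Cg)^2\lesssim\int_0^t(C^*Cf)^2=\int_0^t(CC^*f)^2\leq4\int_0^t(C^*f)^2.$$
The same computation holds with $f$ and $g$ interchanged.
\end{proof}

\section{The operator $Q$ is optimal and the weak type inequality fails}\label{optimal section}

Theorems \ref{failure thm} and \ref{optimal thm} both come from the construction below. Its algebra is finite-dimensional, so we identify functionals with their density matrices. The filtration alternates between two kinds of steps. One attaches a new basis vector to a matrix block, and the other splits off a direct summand.

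\begin{construction}\label{construction} Let $L\geq2$, and let $r$, $m_1,\dots,m_L$ and $\delta_1,\dots,\delta_L$ be positive numbers. For $1\leq k\leq L$ and $1\leq j<L$, set
$$M_k=\sum_{i=k}^Lm_i,\qquad\gamma_j=\sqrt{m_jM_{j+1}},\qquad\pi_j=\frac{\gamma_j}{r\delta_j}.$$
Put $\Gamma=\sum_{j<L}\gamma_j$ and $\pi_0=1$. We assume that
\begin{equation}\label{lacunary eq}
\delta_{j+1}\leq\delta_j/16,\qquad\pi_j\geq2\pi_{j-1},\qquad1\leq j<L.
\end{equation}
Let $\omega_0=1$ and $\omega_i=\pi_i-\pi_{i-1}\geq\pi_i/2$ for $1\leq i<L$.

Let $e_1,\dots,e_L$ be the standard basis of $\mathbb C^L$. For $1\leq i\leq L$, set
$$H_i={\rm span}\{e_i,\dots,e_L\},\qquad\Delta_i=\sum_{k\geq i}\delta_ke_ke_k^*,\qquad\xi_i=\sum_{k\geq i}\sqrt{m_k}\,e_k.$$
Set also $H_0=H_1$ and $\Delta_0=\Delta_1$. Define
$$\M=\bigoplus_{i=0}^{L-1}B(H_i),\qquad D=\bigoplus_{i=0}^{L-1}\omega_i\Delta_i,\qquad\psi=\xi_1\xi_1^*\oplus0\oplus\dots\oplus0.$$

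Let $1\leq j\leq L$ and $l\in\{j-1,j\}$, with $l<L$. Denote by $\N_{j,l}$ the algebra of all $(x_i)_i\in\M$ for which there exist $y\in B(H_j)$ and scalars $c_1,\dots,c_{j-1}$ such that
$$x_i=y+\sum_{\max\{i,1\}\leq k<j}c_ke_ke_k^*\qquad\text{for all }i\leq l.$$
These algebras form a chain
$$\N_{L,L-1}\subset\N_{L-1,L-1}\subset\N_{L-1,L-2}\subset\dots\subset\N_{1,1}\subset\N_{1,0}=\M.$$
Let $P_j$ be the projection onto $H_j$. Define $\E_{j,l}(x)\in\N_{j,l}$ by keeping $x_i$ for $i>l$ and taking
$$y=\frac1{\pi_l}\sum_{i\leq l}\omega_iP_jx_iP_j,\qquad c_k=\frac1{\pi_k}\sum_{i\leq k}\omega_i\langle x_ie_k,e_k\rangle.$$
Since $\sum_{i\leq l}\omega_i=\pi_l$, this is a conditional expectation preserving $\f=\Tr(D\,\cdot)$.

Finally, let $T$ be the martingale transform with sign $+1$ at the steps $\N_{j+1,j}\subset\N_{j,j}$ and sign $-1$ at all other steps, including the initial one. Thus
$$T=2\sum_{j=1}^{L-1}(\E_{j,j}-\E_{j+1,j})-{\rm id}.$$
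\end{construction}

\begin{lem}\label{example lemma} In Construction \ref{construction}, the following hold.
\begin{enumerate}[\rm (i)]
\item $\f(1)\leq2\Gamma/r$.
\item $n_{T\psi}(r/4)\geq\Gamma/(40r)$.
\item For every $u>0$, there is $B_u\geq0$ with $\|B_u\|_1=2\Gamma/u$ and $\pm(T\psi+\psi)\leq2ruD+B_u$.
\end{enumerate}
\end{lem}
\begin{proof} We have $\f(1)=\sum_{j<L}\pi_j\delta_j+\pi_{L-1}\delta_L$ and $\pi_j\delta_j=\gamma_j/r$. This gives (i).

The $i$-th component of the density of $\psi\circ\E_{j,l}$ vanishes for $i>l$. For $i\leq l$, it equals
$$\frac{\omega_i}{\pi_l}\xi_j\xi_j^*+\sum_{\max\{i,1\}\leq k<j}\frac{\omega_i}{\pi_k}m_ke_ke_k^*.$$
Let $\eta_j=\xi_{j+1}/\|\xi_{j+1}\|$, a unit vector orthogonal to $e_j$, and let $\sigma_j=e_j\eta_j^*+\eta_je_j^*$. Then $\xi_j\xi_j^*-\xi_{j+1}\xi_{j+1}^*-m_je_je_j^*=\gamma_j\sigma_j$. Therefore,
\begin{equation}\label{transform eq}
T\psi+\psi=2r\bigoplus_{i=0}^{L-1}\omega_iA_i,\qquad A_i=\sum_{\max\{i,1\}\leq j<L}\delta_j\sigma_j.
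\end{equation}
Assertion (iii) follows from $\pm\sigma_j\leq ue_je_j^*+u^{-1}\eta_j\eta_j^*$ and $\sum_{j<L}\pi_j\delta_j=\Gamma/r$.

To prove (ii), fix $1\leq i<L$. By \eqref{lacunary eq}, $\|A_i-\delta_i\sigma_i\|_1\leq\frac2{15}\delta_i$ and $\Tr\Delta_i\leq\frac{16}{15}\delta_i$. Also $\Tr(\sigma_i)_+=1$ and $\Tr(\sigma_i-8e_ie_i^*)_+=\sqrt{17}-4<\frac18$. Hence
$$\Tr\big(A_i-\tfrac18\Delta_i\big)_+\geq\tfrac{11}{15}\delta_i,\qquad\Tr(A_i-8\Delta_i)_+\leq\big(\tfrac2{15}+\tfrac18\big)\delta_i.$$
By Subsection \ref{distribution subsection}, the difference of these two traces is the integral over $[\frac18,8]$ of the decreasing function $u\mapsto\Tr(\Delta_i\supp(A_i-u\Delta_i)_+)$. So the value of this function at $\frac18$ is at least $\delta_i/20$. Since $\psi$ vanishes in the components $i\geq1$, formula \eqref{transform eq} gives
$$n_{T\psi}(r/4)\geq\sum_{i=1}^{L-1}\frac{\omega_i\delta_i}{20}\geq\sum_{i=1}^{L-1}\frac{\pi_i\delta_i}{40}=\frac\Gamma{40r}.$$
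This proves (ii).
\end{proof}

\begin{example}\label{flat example} Take $m_k=1/L$. Then $\psi$ is a state, $\gamma_j=\sqrt{L-j}/L$ and $\Gamma\approx\sqrt L$. With $r=2\Gamma$ and $\delta_k=16^{1-k}\gamma_1/(2r)$, condition \eqref{lacunary eq} holds and $\f(1)\leq1$. Multiply $\f$ by $1/\f(1)\geq1$ to make it a state. This changes neither $T$ nor $\sup_\lambda\lambda n_{T\psi}(\lambda)$, and it increases $D$. By Lemma \ref{example lemma},
\begin{equation}\label{flat lower}
\|T\psi\|_1\geq\sup_{\lambda>0}\lambda n_{T\psi}(\lambda)\geq\Gamma/160.
\end{equation}
For every projection $p$ and every $u>0$, the same lemma gives
\begin{equation}\label{flat upper}
\Gamma^{-1}|(T\psi+\psi)(p)|\leq4u\f(p)+2/u.
\end{equation}
We also note that $\psi\leq\delta_L^{-1}D\leq L\,16^LD$.
\end{example}

\begin{proof}[Proof of Theorem \ref{failure thm}] For each $L\geq2$, embed the algebra of Example \ref{flat example} block-diagonally into a full matrix algebra $F_L$. Let $\f_L$ and $\psi_L$ be the states on $F_L$ with the same densities as before, and write $\Gamma_L$ for $\Gamma$. Block-diagonal compression preserves $\f_L$, so we may append $F_L$ to the chain. The additional martingale difference of $\psi_L$ is zero.

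Let $R_\infty$ be the Araki--Woods factor of type ${\rm III}_1$, with any faithful normal state $\f_1$. The product
$$(\M,\f)=(R_\infty,\f_1)\,\overline\otimes\,\bigotimes_{L\geq2}(F_L,\f_L)$$
is again isomorphic to $R_\infty$. Define a filtration by starting from the first tensor factor and then running through the chains of $F_2,F_3,\dots$ in turn. Use the sign $+1$ at the steps of the form $\N_{j+1,j}\subset\N_{j,j}$ and $-1$ elsewhere. Let $T_L$ be the resulting transform, stopped at the end of the chain of $F_L$.

Let $a_L$ be the product of $\Gamma_L^{-1}\psi_L$ with the states $\f_{L'}$, $L'\neq L$. Then $\|a_L\|_1=\Gamma_L^{-1}\to0$. Apart from the initial term, the martingale differences of $a_L$ vanish outside the chain of $F_L$. Hence $T_La_L$ is the product of $\Gamma_L^{-1}T\psi_L$ with the same states. By \eqref{flat lower}, $\|T_La_L\|_1\geq1/160$.

The operator inequality behind \eqref{flat upper} is preserved under tensoring with states. So the functionals $b_L=T_La_L+a_L$ form a bounded set, and
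$$|b_L(p)|\leq4u\f(p)+2/u$$
for all projections $p\in\M$ and all $u>0$. In particular, $\sup_L|b_L(p_n)|\to0$ whenever $p_n\downarrow0$. By Akemann's criterion \cite[Theorem III.5.4]{Tak}, the sequence $(b_L)_L$ is relatively weakly compact. Since $a_L\to0$, so is $(T_La_L)_L$.

This proves the theorem for $R_\infty$. By a theorem of Haagerup and Musat \cite{HM}, every type ${\rm III}_1$ factor with separable predual contains $R_\infty$ as the range of a faithful normal conditional expectation. Composing $\f$, the $\E_k$ and the $a_L$ with this expectation gives the general case.
\end{proof}

For Theorem \ref{optimal thm}, we choose the parameters according to $f$. Fix $f$ and $t$ as in that theorem, and set
\begin{equation}\label{parameters eq}
s_k=64^{-k}t,\qquad\lambda_k=f(s_k),\qquad m_k=s_k\lambda_k,\qquad\delta_k=M_k/\lambda_k,
\end{equation}
where $M_k=\sum_{i=k}^Lm_i$. Since $s^{2/3}f(s)$ is decreasing, for $k<L$ we have
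\begin{equation}\label{regular eq}
\lambda_{k+1}\geq16\lambda_k,\qquad m_{k+1}\geq m_k/4,\qquad M_{k+1}\geq M_k/5,\qquad\delta_{k+1}\leq\delta_k/16.
\end{equation}

\begin{lem}\label{rank one lemma} Let $1\leq k_0<L$, $\xi=\sum_{k=k_0}^L\sqrt{m_k}\,e_k$ and $\Delta=\sum_{k=k_0}^L\delta_ke_ke_k^*$. For $\lambda>0$,
$$\Tr\big(\Delta\supp(\xi\xi^*-\lambda\Delta)_+\big)\leq250\,|\{f>\lambda/4\}|.$$
\end{lem}
\begin{proof} All indices below lie between $k_0$ and $L$. We may assume that $\xi\xi^*-\lambda\Delta$ has a positive eigenvalue $h$. This eigenvalue is unique and simple, and its eigenvector $\zeta$ satisfies
$$\zeta_k=\frac{\sqrt{m_k}}{h+\lambda\delta_k},\qquad\sum_k\sqrt{m_k}\,\zeta_k=1.$$
We have to estimate $\sum_k\delta_k\zeta_k^2/\|\zeta\|^2$.

Since $\sqrt{m_k}\,\zeta_k\leq\lambda_k/\lambda$, the indices with $\lambda_k\leq\lambda/4$ contribute less than $\frac12$ to $\sum_k\sqrt{m_k}\,\zeta_k$. So there is a least index $i$ with $\lambda_i>\lambda/4$, and the Cauchy--Schwarz inequality over $k\geq i$ gives $\|\zeta\|^{-2}\leq4M_i$.

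For $k<i$, we use $\zeta_k\leq\sqrt{m_k}/(\lambda\delta_k)$ and $M_i\leq M_k$. As $s_k\lambda_k^2$ grows at least by a factor $4$ at each step,
$$\sum_{k<i}\frac{\delta_k\zeta_k^2}{\|\zeta\|^2}\leq\frac4{\lambda^2}\sum_{k<i}s_k\lambda_k^2\leq\frac{s_{i-1}}3\leq22s_i.$$
If $i=L$, the remaining term is at most $\delta_L=s_L$. If $i<L$, then $\lambda\delta_k\leq M_{i+1}/4$ for $k>i$. Hence $1\geq M_{i+1}/(h+M_{i+1}/4)$, so that $h\geq\frac34M_{i+1}\geq M_i/7$. Therefore,
$$\sum_{k\geq i}\frac{\delta_k\zeta_k^2}{\|\zeta\|^2}\leq\frac{4M_i}{h^2}\sum_{k\geq i}M_ks_k\leq196\sum_{k\geq i}s_k\leq200s_i.$$
It remains to note that $s_i\leq|\{f>\lambda/4\}|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal thm}] The upper estimate follows from Theorem \ref{mt thm}. We bound the supremum from below by each of the two terms of $Q$.

For the first term, use the parameters \eqref{parameters eq}. Since $f$ is integrable, $m_k\to0$, and we take $L$ so large that $m_L\leq m_1$. By \eqref{regular eq}, $\gamma_k\geq m_k/2$, and hence $M_1\leq4\Gamma$. Put $K=10^5$ and $r=\Gamma/(Kt)$. Again by \eqref{regular eq}, $\pi_{k+1}/\pi_k\geq16/\sqrt{20}>2$ for $1\leq k\leq L-2$. Thus the indices $k\geq1$ with $\pi_k<2$ form an initial segment $I$.

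We claim that $I$ carries at most half of $\Gamma$. If $k\in I$, then $\gamma_k<2rM_1/\lambda_k$. So the indices in $I$ with $\lambda_k\geq\sqrt K\,r$ contribute at most $9K^{-1/2}\Gamma$. If $\lambda_k<\sqrt K\,r$, then
$$\gamma_k\leq(s_k\lambda_kM_1)^{\frac12}\leq2\cdot8^{-k}K^{-\frac14}\Gamma.$$
Altogether, $\sum_{k\in I}\gamma_k\leq\Gamma/2$, as claimed.

Discard the indices in $I$ and relabel. This does not change the remaining $M_k$, $\gamma_k$ and $\pi_k$, and now \eqref{lacunary eq} holds. Lemmas \ref{example lemma} and \ref{rank one lemma} give
$$\f(1)\leq2Kt,\qquad n_{T\psi}(r/4)\geq Kt/80,\qquad n_\psi(4\lambda)\leq250\,|\{f>\lambda\}|.$$
Replace $\f$ by $\f/250$ and put $a=\psi/1000$. Then
$$\f(1)\leq800t<1,\qquad n_{Ta}(r/16)\geq5t,\qquad\mu_\f(a)\leq f.$$
To make $\f$ a state, add to all the algebras a one-dimensional direct summand on which $a=0$. We obtain $\mu_\f(t,Ta)\geq\Gamma/(16Kt)$. On $[s_k,s_{k-1}]$, we have $f\leq\lambda_k$ and $Cf\leq64s_k^{-1}\sum_{j>k}m_j$. Therefore,
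$$\int_0^t\sqrt{f\cdot Cf}\leq512\sum_{k=1}^\infty\Big(m_k\sum_{j=k+1}^\infty m_j\Big)^{\frac12}=512\lim_{L\to\infty}\Gamma.$$
Thus the supremum is at least $\ca^{-1}C(\sqrt{f\cdot Cf})(t)$.

The second term is already needed for classical martingales. Let $I_k=(0,2^{k+1}t)$, and let $N$ be the largest integer with $2^{N+1}t<1$. The functions $g_k=2\chi_{I_{k-1}}-\chi_{I_k}$, taken in the order $k=N,\dots,1$, are martingale differences on $(0,1)$. Put $c_k=f(2^{k+1}t)$ and $a=\frac12\sum_{k=1}^N(-1)^kc_kg_k$. Since $(c_k)$ is decreasing, $|a|\leq f$. The transform $\frac12\sum_kc_kg_k$ equals $\frac12\sum_kc_k$ on $I_0$, a set of measure $2t$. Finally,
$$(C^*f)(t)\leq2f(t)+\sum_{k=1}^Nc_k\qquad\text{and}\qquad f(t)\leq C\big(\sqrt{f\cdot Cf}\,\big)(t).$$
Together with the first part, this completes the proof.
\end{proof}

\section{Endpoint estimates and relative entropy}\label{application section}

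In this section $\f$ is a state. For $a\in L_1(\M)$ and $\alpha\geq0$, we write
$$\|a\|_{1,\infty}=\sup_{t>0}t\mu_\f(t,a)=\sup_{\lambda>0}\lambda n_a(\lambda),\qquad\|a\|_{L\log^\alpha L}=\int_0^1\mu_\f(s,a)\log^\alpha\frac es\,ds.$$
Let $f=\mu_\f(a)$. Since $t(C^*f)(t)\leq\int_0^1f$, Theorem \ref{mt thm} gives
\begin{equation}\label{weak eq}
\|Ta\|_{1,\infty}\lesssim\int_0^1\sqrt{f\cdot Cf}
\end{equation}
for every martingale transform $T$.

\subsection{Zygmund classes}

\begin{thm} For every martingale transform $T$,
$$\|Ta\|_{1,\infty}\leq\ca\|a\|_{L\log^{1/2}L}.$$
If $0\leq\alpha<\frac12$, then even the single value $\mu_\f(10^{-3},Ta)$ admits no universal bound in terms of $\|a\|_{L\log^\alpha L}$.
\end{thm}
\begin{proof} Let $\ell(s)=\log(e/s)$. By Fubini's theorem, $\int_0^1(Cf)\ell^{-1/2}\leq2\int_0^1f\ell^{1/2}$. Hence
$$\int_0^1\sqrt{f\cdot Cf}\leq\Big(\int_0^1f\ell^{\frac12}\Big)^{\frac12}\Big(\int_0^1(Cf)\ell^{-\frac12}\Big)^{\frac12}\leq\sqrt2\int_0^1f\ell^{\frac12},$$
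and the first assertion follows from \eqref{weak eq}.

For the second, apply Theorem \ref{optimal thm} to $f(s)=s^{-1}\log^{-3/2}(e^5/s)$. The function $s^{2/3}f(s)$ is decreasing on $(0,1)$, and $f\ell^\alpha$ is integrable for $\alpha<\frac12$. However, $\sqrt{f\cdot Cf}\,(s)=\sqrt2\,s^{-1}\log^{-1}(e^5/s)$ is not integrable, so $Qf=\infty$.
\end{proof}

\subsection{States of finite relative entropy}
For a normal state $\psi$, Araki's relative entropy is given by
\begin{equation}\label{frenkel eq}
\Ent(\psi\|\f)=\int_1^\infty\Big(\frac{\|(\psi-u\f)_+\|}u+\frac{\|(\f-u\psi)_+\|}{u^2}\Big)du.
\end{equation}
This is Frenkel's formula \cite{Fr}. It was proved for arbitrary von Neumann algebras in \cite{CFLS} and \cite{KSLC}.

\begin{thm} For every normal state $\psi$ and every martingale transform $T$,
$$\|T\psi\|_1\lesssim1+\Ent(\psi\|\f),\qquad\|T\psi\|_{1,\infty}\lesssim\big(1+\Ent(\psi\|\f)\big)^{\frac12}.$$
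The exponent $\frac12$ cannot be lowered.
\end{thm}
\begin{proof} Let $f=\mu_\f(\psi)$, so that $\int_0^1f=1$. By Proposition \ref{core prop} (i) and \eqref{frenkel eq},
$$\int_0^1Cf\leq2\int_0^1\mu(J\psi)\leq2+2\int_1^\infty\frac{h_\psi(u)}u\,du\leq2+2\Ent(\psi\|\f).$$
The submajorization in Theorem \ref{mt thm} gives $\|T\psi\|_1\lesssim\int_0^1Sf=\int_0^1Cf+1$, which proves the first estimate. The second follows from \eqref{weak eq} and the Cauchy--Schwarz inequality.

In Example \ref{flat example}, we have $\psi\leq L\,16^L\f$, so $\Ent(\psi\|\f)\lesssim L$ by \eqref{frenkel eq}. On the other hand, $\sqrt L\lesssim\|T\psi\|_{1,\infty}$ by \eqref{flat lower}. Hence the exponent is sharp.
\end{proof}

\end{document}
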